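\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\atp}{\operatorname{atp}}
\renewcommand{\hom}{\mathsf{hom}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mset}[1]{\{\!\!\{#1\}\!\!\}}
\newenvironment{claimproof}{\begin{proof}}{\hfill$\dashv$\end{proof}}

\title{On Simplicial Walks and Homomorphism Counts:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On Simplicial Walks and Homomorphism Counts}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Counting homomorphisms from a restricted class of graphs relaxes graph
isomorphism. \v{C}ern\'y [LATIN 2026] described the relaxation given by the
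caterpillar classes $\cP_{k,h}$, which include the classes of bounded pathwidth,
through numbers of simplicial walks colored by Weisfeiler--Leman refinement.

We give a self-contained elementary proof. Walk counts and homomorphism counts
are compared as values of one multilinear form on two spanning sets of the same
spaces. This removes counting logic, the auxiliary walk refinement, and the
arithmetic encoding of words from the argument.

The comparison, like the original one, needs the position of each outgoing
vertex, which the color of a walk does not record. We show separately that these
positions can be recovered. The theorem therefore holds with the original
definition of colored walks, for all $k,h\ge1$.
\end{abstract}

\section{Introduction}

Many ways of comparing graphs come down to counting patterns. The numbers of
homomorphisms from all graphs identify a graph up to isomorphism~\cite{Lov67}.
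Counting only patterns of treewidth at most $k$ gives exactly the distinguishing
power of $k$-dimensional Weisfeiler--Leman refinement
($k$-WL)~\cite{Dvo10,DGR18}.

For path-like patterns, \v{C}ern\'y~\cite{Cer26} proposed to count
\emph{simplicial walks}. A set of at most $k+1$ vertices moves through a graph,
gaining or losing one vertex at a time, and the sequence of its WL colors is
recorded. The matching patterns form the class $\cP_{k,h}$ of graphs that consist
of a spine of pathwidth at most $k$ and legs whose depth is controlled by $h$. For
$h=1$ these are the graphs of pathwidth at most $k$. This paper gives a new proof
of the main theorem of~\cite{Cer26}.

\begin{theorem}\label{thm:main}
Let $k,h\ge1$. Two graphs have equally many $k$-simplicial walks of every
$h$-color if and only if they receive equally many homomorphisms from every graph
in $\cP_{k,h}$.
\end{theorem}

The proof in~\cite{Cer26} passes from walks to an auxiliary refinement procedure,
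and from colors to quantum graphs by way of counting logic. It then encodes color
words as products of large powers and separates the resulting power sums, using
two lemmas of~\cite{Cer25}.

Firstly, we replace that entire argument by linear algebra. The \emph{shape} of a
walk records, at each step, either that a vertex arrives or the position of the
vertex that leaves. A shape defines a multilinear form. On indicators of colors
the form counts walks, and on legs it counts homomorphisms. As indicators and legs
span the same spaces, both implications follow at once.

\begin{theorem}\label{thm:shaped}
Two graphs have equally many $k$-simplicial walks of every shape and $h$-color if
and only if they receive equally many homomorphisms from every graph in
$\cP_{k,h}$.
\end{theorem}

Secondly, the color of a walk does not determine its shape. In a complete graph,
for instance, all walks with the same sequence of set sizes have one color. The
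counting formula in~\cite[Sect.~5.2]{Cer26} reads the multiplicity of a color word
as the number of maps from one fixed spine. This presupposes that the shape is
prescribed, and we found no argument there for recovering it. To obtain
Theorem~\ref{thm:main} as stated, we supply this additional step.

\begin{theorem}\label{thm:recover}
If two graphs have equally many $k$-simplicial walks of every $h$-color, then they
have equally many of every shape and $h$-color.
\end{theorem}

The idea is that a vertex adjacent to exactly one of two consecutive entries
reveals on which side of them a deletion took place. Where no such vertex exists,
the competing deletions differ by an automorphism.

\paragraph{Related work.}
The closest work is~\cite{Cer26}, together with its predecessor~\cite{Cer25} on
ordinary colored walks. The canonization algorithm of~\cite{Cer26} is a separate
result, which we do not treat. Bounded pathwidth has also been characterized in
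logic~\cite{MS24,Sch25} and by linear equations~\cite{GRS25}. Expressing its
homomorphism counts by products of operators is standard~\cite{GRS25,CS26}.

The ingredients of Theorem~\ref{thm:shaped} are known, and we prove them in the
form we need. Lemma~\ref{lem:legs} is essentially the theorem of
Dvo\v{r}\'ak~\cite{Dvo10} with the number of rounds taken into account, as
in~\cite[Theorem~2.2]{RS23}. Its proof uses interpolation in an algebra of
functions as in~\cite{GRS25}, and a recursive view of pebble forest
covers~\cite{ADW17} close to that of~\cite{FSS24}. Lemma~\ref{lem:inj} is
Lov\'asz's expansion over quotients~\cite{Lov67}, applied bag by bag as
in~\cite{DGR18}. To our knowledge, the argument for Theorem~\ref{thm:recover} is
new. Its first claim borrows the folklore degree count that reconstructs a regular
graph from a vertex-deleted subgraph.

Sections~\ref{sec:prelim} and~\ref{sec:walks} fix notation and define the walks.
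Section~\ref{sec:homs} proves Theorem~\ref{thm:shaped}, and
Section~\ref{sec:recover} proves Theorems~\ref{thm:recover} and~\ref{thm:main}.
The appendix checks that our definition of legs agrees with the one by pebble
forest covers. No cited result is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, non-empty, undirected and simple.\footnote{Loops may instead be
allowed in all graphs, counting once towards the degree. One then keeps the
quotients with loops in Section~\ref{sec:homs}, and nothing else changes.}
We write $A(u,v)=1$ if $u$ and $v$ are adjacent, and $A(u,v)=0$ otherwise. Let
$[t]=\{1,\dots,t\}$. For a tuple $x$, deleting the $p$-th entry gives $x[\hat p]$,
replacing it by $y$ gives $x[p\mapsto y]$, and appending $y$ gives $xy$.

Fix $k,h\ge1$ and the two graphs $G,H$ to be compared. A \emph{function on
$\ell$-tuples} is a real function on the disjoint union of $V(G)^\ell$ and
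$V(H)^\ell$, or on a stated subset of it. In an expression such as $xy$, the vertex
$y$ belongs to the same graph as $x$.

\subsubsection{Atomic types and WL refinement.}
The \emph{atomic type} $\atp(x)$ records which entries of $x$ are equal and which
are adjacent. On $k$-tuples, $k$-WL is defined by $\chi^{(0)}=\atp$ and
\[
\chi^{(d+1)}(x)=\Big(\chi^{(d)}(x),\
\mset{\big(\atp(xy),\chi^{(d)}(x[1\mapsto y]),\dots,
\chi^{(d)}(x[k\mapsto y])\big)\mid y}\Big),
\]
where $y$ ranges over all vertices. A shorter tuple $x$ is padded to a $k$-tuple
$\bar x$ by repeating its last entry.

\section{Simplicial Walks}\label{sec:walks}

We recall the walks and colors of~\cite{Cer26}, and add the notion of shape.

\begin{definition}[Simplicial walk]
A \emph{$k$-simplicial walk} in a graph is a finite sequence of non-empty sets of
at most $k+1$ vertices that starts with a singleton and gains or loses one vertex
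in each step.
\end{definition}

List each set in the order in which its members last arrived. A walk then becomes
a sequence of injective tuples, in which each step is $x\to xy$ with $y\notin x$,
or $x\to x[\hat p]$.

\begin{definition}[Color and shape]
Put $d_\ell=k+h-\ell$ for $\ell\le k$, and $d_{k+1}=0$. The \emph{color} of an
injective $\ell$-tuple $x$ is $\chi^{(d_\ell)}(\bar x)$ if $\ell\le k$, and
$\atp(x)$ if $\ell=k+1$. The \emph{$h$-color} of a walk is the word formed by the
colors of its tuples. Its \emph{shape} specifies, for each step, either that a
vertex is appended or the position $p$ that is deleted.
\end{definition}

The color of a tuple determines its atomic type and its length. A \emph{color
function} is a function on injective $\ell$-tuples that depends only on the color,
and so treats $G$ and $H$ alike.

\section{Homomorphism Counts from Walks of a Given Shape}\label{sec:homs}

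We first show that legs span the color functions. We then compare walks and
homomorphisms by multilinearity.

\subsection{Labeled graphs and colors}

A \emph{labeled graph} $L^u$ is a graph $L$ with a tuple $u$ of at most $k+1$
vertices, possibly repeated, called \emph{roots}. It defines the function
$\hom(L^u,\cdot)$, whose value at $x$ is the number of homomorphisms from $L$ that
send $u$ to $x$. A \emph{branch} is a connected component $C$ of $L$ with the roots
removed, and $N(C)$ is the set of roots adjacent to $C$.

\begin{definition}[Depth]\label{def:depth}
A labeled graph has \emph{depth at most $0$} if it has no branch. It has
\emph{depth at most $d+1$} if every branch $C$ satisfies $|N(C)|\le k$ and contains
a vertex $v$ such that $L[C\cup N(C)]$, rooted at $N(C)\cup\{v\}$, has depth at
most $d$.
\end{definition}

Depth is a condition on each branch separately. A bound on it therefore survives
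adding isolated roots or edges between roots, and gluing graphs along their roots.
By induction on $d$, it also survives identifying roots, and depth at most $d$
implies depth at most $d+1$.

\begin{lemma}\label{lem:legs}
For $1\le\ell\le k+1$, the color functions on injective $\ell$-tuples are spanned
by the functions $\hom(L^u,\cdot)$, where $L^u$ has $\ell$ distinct roots and depth
at most $d_\ell$.
\end{lemma}

\begin{proof}
For now, allow repetitions both in tuples and among roots. A \emph{$d$-function}
is a function $\hom(L^u,\cdot)$ with $L^u$ of depth at most $d$, or the zero
function, which accounts for identifications that create a loop. We have the
following properties.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item The constant $1$ and products of $d$-functions are $d$-functions, by gluing.
\item Permuting or identifying the variables of a $d$-function, or adding unused
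variables, gives a $d$-function.
\item If $g$ is a $d$-function on $(k+1)$-tuples, then $x\mapsto\sum_y g(xy)$ is a
$(d+1)$-function. Indeed, drop the last label. If its vertex stops being a root,
it serves as $v$ for the one new branch.
\item A $d$-function is the product of a function of the atomic type and one
factor for each branch. Each such factor is a $d$-function of at most $k$ entries
$z$, and it has the form $\sum_y g(zy)$ for a $(d-1)$-function $g$.
\end{enumerate}
Write $x\equiv_d x'$ if all $d$-functions agree on $x$ and $x'$. The indicator of
an $\equiv_d$-class is a linear combination of $d$-functions. To see this, choose
for every other class a $d$-function that separates the two, shift and scale it to
have values $1$ and $0$ on them, and multiply these functions using (L1).

The relation $\equiv_0$ is equality of atomic types. By (L2) and (L4), two
$(k+1)$-tuples are $\equiv_d$-equivalent exactly when they have the same atomic
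type and their corresponding $k$-subtuples are $\equiv_d$-equivalent. Moreover, for
$k$-tuples,
\begin{equation}\label{eq:round}
x\equiv_{d+1}x'\iff
\mset{\text{$\equiv_d$-class of }xy\mid y}=
\mset{\text{$\equiv_d$-class of }x'y'\mid y'}.
\end{equation}
Here ``$\Rightarrow$'' is (L3) applied to the indicators of classes, and
``$\Leftarrow$'' follows from (L4) and (L2).

Assume that $\equiv_d$ is equality of $\chi^{(d)}$ on $k$-tuples. The class of $xy$
then amounts to $\atp(xy)$, $\chi^{(d)}(x)$ and the colors
$\chi^{(d)}(x[p\mapsto y])$ for $p\in[k]$. So~\eqref{eq:round} is the recursion
defining $\chi^{(d+1)}$, and by induction the assumption holds for every $d$. For
shorter tuples, (L2) gives $x\equiv_d x'$ if and only if
$\bar x\equiv_d\bar x'$.

Thus the colors of injective $\ell$-tuples are their $\equiv_{d_\ell}$-classes.
Finally, a labeled graph with a repeated root gives zero on injective tuples and
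can be discarded.
\qed
\end{proof}

In particular, reordering the variables of a color function gives a color
function.

\subsection{Caterpillar decompositions}

\begin{definition}\label{def:cd}
A \emph{caterpillar decomposition} $\Delta$ of a graph $F$ consists of a
$k$-simplicial walk $\beta_1,\dots,\beta_t$ in $F$, whose sets are called
\emph{bags}, and induced subgraphs $L_i$ containing $\beta_i$, called \emph{legs}.
With the \emph{spine} $S=\bigcup_i\beta_i$, we require:
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item The sets $V(L_i)\setminus\beta_i$ are disjoint with union $V(F)\setminus S$,
and every vertex of $V(L_i)\setminus\beta_i$ has all its neighbors in $L_i$.
\item The bags containing any given vertex are consecutive, and every edge of
$F[S]$ lies in a bag.
\item The leg $L_i$, rooted at $\beta_i$, has depth at most $d_{|\beta_i|}$.
\end{enumerate}
The class $\cP_{k,h}$ consists of the graphs that have such a decomposition.
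\end{definition}

This is the definition of~\cite{Cer26}, with its height bound
$|\beta_i|+d-k\le h$ solved for the depth $d$. We have made explicit two
conventions on which the proofs there rely. The legs cover $F$ and meet only in
the spine. Also, legs are measured as in~\cite{RS23}, with $k+1$ pebbles and with
depth counted outside the roots (see Proposition~\ref{prop:pebble}).

Let $\inj(F,\Delta;G)$ be the number of homomorphisms $F\to G$ that are injective
on every bag of $\Delta$.

\begin{lemma}\label{lem:inj}
We have $\hom(F,G)=\hom(F,H)$ for all $F\in\cP_{k,h}$ if and only if
$\inj(F,\Delta;G)=\inj(F,\Delta;H)$ for all $F\in\cP_{k,h}$ and all their
decompositions $\Delta$.
\end{lemma}

\begin{proof}
Let $\sim$ be an equivalence relation on $V(F)$ generated by pairs that share a
bag, such that $F/{\sim}$ has no loop. The bags meeting a class of $\sim$ are
consecutive. The images of consecutive bags are equal or differ by one vertex; if
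they are equal, merge them and glue their legs. Bags do not grow, $d_\ell$ is
non-increasing in $\ell$, and identifying roots does not increase depth. We
therefore obtain a decomposition $\Delta/{\sim}$ of $F/{\sim}$.

Sort the homomorphisms $\varphi\colon F\to G$ by the relation generated by the
pairs $u,v$ that share a bag and satisfy $\varphi(u)=\varphi(v)$. This gives
\[
\hom(F,G)=\sum_{\sim}\inj(F/{\sim},\Delta/{\sim};G),
\]
and likewise for $H$, which proves the ``if'' direction. The trivial relation
contributes $\inj(F,\Delta;G)$, and all other quotients have fewer vertices. So the
``only if'' direction follows by induction on $|V(F)|$.
\qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:shaped}.}
Fix a shape $s$ whose tuples have lengths $\ell_1,\dots,\ell_t$. For color
functions $g_i$ on $\ell_i$-tuples, define the multilinear form
\[
\Phi_s^G(g_1,\dots,g_t)=
\sum_{\substack{x^{(1)},\dots,x^{(t)}\\ \text{walk of shape $s$ in $G$}}}\
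\prod_{i=1}^t g_i\big(x^{(i)}\big).
\]
On indicators of colors, $\Phi_s^G$ counts the walks of shape $s$ with a given
$h$-color.

Next, carry out $s$ with a fresh vertex at every arrival. This produces bags
$\beta_1,\dots,\beta_t$ with union $S$. The walks of shape $s$ in $G$ correspond
bijectively to the maps $S\to V(G)$ that are injective on every bag. Gluing a
labeled graph $L_i^{u_i}$ with $\ell_i$ distinct roots and depth at most
$d_{\ell_i}$ onto each $\beta_i$ yields a graph $F$ with a caterpillar
decomposition $\Delta$. Every pair $(F,\Delta)$ arises in this way from some shape.
Once the spine is mapped, the legs are mapped independently, so
\[
\Phi_s^G\big(\hom(L_1^{u_1},\cdot),\dots,\hom(L_t^{u_t},\cdot)\big)
=\inj(F,\Delta;G).
\]
By Lemma~\ref{lem:legs}, the indicators and the legs span the same spaces. Hence
the walk counts of $G$ and $H$ agree if and only if $\Phi_s^G=\Phi_s^H$ for all
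$s$, and this holds if and only if their numbers $\inj(F,\Delta;\cdot)$ agree.
Lemma~\ref{lem:inj} finishes the proof.
\qed

\section{Recovering the Shape}\label{sec:recover}

From now on, all tuples are injective. The two kinds of steps of a walk define the
operators
\[
(Ug)(x)=\sum_{y\notin x}g(xy),\qquad
(D_pf)(x)=f(x[\hat p]),\qquad D=\sum_pD_p .
\]
Let $\cF=(\cF_1,\dots,\cF_{k+1})$ be the smallest family of vector spaces, with
$\cF_\ell$ consisting of functions on $\ell$-tuples, that contains the constants
and is closed under $U$, $D$ and multiplication by color functions. Define $\cM$ in
the same way, with all the $D_p$ in place of $D$.

For a color word $w$, consider the function that counts the sequences of steps
from $x$ whose tuples, starting with $x$, spell $w$. It is obtained from $1$ by
alternately multiplying by a color indicator and applying $U$ or $D$, and these
functions span $\cF$. Therefore $G$ and $H$ have equally many walks of every
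$h$-color if and only if
\begin{equation}\label{eq:sums}
\sum_{v\in V(G)}f(v)=\sum_{v\in V(H)}f(v)
\end{equation}
for all $f\in\cF_1$. Likewise, they have equally many walks of every shape and
$h$-color if and only if~\eqref{eq:sums} holds for all $f\in\cM_1$. We will prove
$\cM_1\subseteq\cF_1$. Note that all functions in $\cF$ are invariant under the
automorphisms of $G$ and of $H$.

\subsection{Three operators}

For $\ell\le k$, call the multiset $\mset{\atp(xy)\mid y}$ the \emph{type} of an
$\ell$-tuple $x$. It determines $\atp(x)$, the degrees of the entries, the number
of vertices outside $x$ with each pattern of adjacency to $x$, and the types of all
reordered subtuples. Since $d_\ell\ge1$, every function of the type is a color
function. In particular, so is the indicator $\One_\theta$ of a type $\theta$.

Let $\ell\le k$ and $g\in\cF_\ell$. The following three functions belong to
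$\cF_\ell$.

\subsubsection{Exchanging a vertex.}
If $a$ is a function of the atomic type of $(\ell+1)$-tuples, then
\begin{equation}\label{eq:K}
(K_ag)(x)=\sum_{y\notin x}a(xy)\sum_{q=1}^{\ell}g(x[\hat q]y)
\end{equation}
lies in $\cF_\ell$. Indeed, $K_ag=U(a\cdot Dg)-(Ua)\cdot g$, and $Ua$ is a function
of the type.

\subsubsection{Moving an entry to the end.}
Write $x^q=x[\hat q]x_q$. For $\ell\ge2$, the function
\begin{equation}\label{eq:R}
(Rg)(x)=\sum_{q=1}^{\ell}g(x^q)
\end{equation}
lies in $\cF_\ell$, because $Rg=DUg-K_1g$.

\subsubsection{Locating a deletion.}
For $1\le j<\ell$ and $b\in\{0,1\}$, call $y\notin x$ a \emph{$(j,b)$-witness} for
$x$ if $A(x_j,y)=b\ne A(x_{j+1},y)$. Let $n_{j,b}(x)$ be the number of such
witnesses; it depends only on the type of $x$. Then
\begin{equation}\label{eq:W}
(W_{j,b}\,g)(x)=\sum_{\text{$(j,b)$-witnesses }y}\ \sum_{q>j}g(x[\hat q]y)
\end{equation}
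lies in $\cF_\ell$. Indeed, the $j$-th entry of $x[\hat q]y$ is $x_j$ if $q>j$, and
$x_{j+1}$ otherwise. So we may multiply $g(z)$ by the indicator of
$A(z_j,z_\ell)=b$ and apply~\eqref{eq:K}, with $a$ the indicator of being a witness.
The complementary indicator gives the same sum over $q\le j$, which thus lies in
$\cF_\ell$ too.

\subsection{Deleting a prescribed position}

\begin{lemma}\label{lem:delete}
If $2\le\ell\le k$ and $f\in\cF_{\ell-1}$, then $D_pf\in\cF_\ell$ for every
$p\in[\ell]$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $f$ vanishes outside one type $\tau$. Write
$f_p=D_pf$. Call a position $p$ of an $\ell$-tuple $x$ \emph{active} if $x[\hat p]$
has type $\tau$; at all other positions $f_p(x)=0$. Split the positions into
\emph{blocks}, the maximal intervals on which the entries of $x$ have the same
neighbors outside $x$. Active positions and blocks depend only on the type of $x$.
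Call a type $\theta$ of $\ell$-tuples \emph{good} if
$\One_\theta f_\ell\in\cF_\ell$, and \emph{bad} otherwise.

\begin{claim}[1]
If $p<q$ are active positions in one block of $x$, then $f_p(x)=f_q(x)$.
\end{claim}
\begin{claimproof}
Let $\varphi$ be the permutation of the vertices that maps $x[\hat q]$ entrywise to
$x[\hat p]$, maps $x_q$ to $x_p$, and fixes everything outside $x$. It preserves
adjacency among the vertices other than $x_q$. Inside $x$ this holds because the
two subtuples have the same type, and between $x$ and the outside it holds because
$\varphi$ moves entries only within a block. Equality of types also shows that
$\varphi$ preserves the degree of every vertex other than $x_q$, and hence that of
$x_q$ as well. Comparing degrees, we see that it preserves adjacency to $x_q$. So
$\varphi$ is an automorphism, and $f$ is invariant under it.
\end{claimproof}

\begin{claim}[2]
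If the neighborhoods of $x_{\ell-1}$ and $x_\ell$ outside $x$ are different but of
equal size, then the type of $x$ is good.
\end{claim}
\begin{claimproof}
Let $b$ be the value of $A$ on the last two entries of a tuple of type $\tau$; if
$\ell=2$, choose $b$ arbitrarily. By~\eqref{eq:W} and its counterpart for $q\le j$,
the space $\cF_\ell$ contains
\[
z\mapsto\sum_{\text{$(\ell-1,b)$-witnesses $y$ for $z$}}
\Big((Df)(z[\hat\ell]y)-\sum_{q<\ell}(Df)(z[\hat q]y)\Big).
\]
Expand $D$. A term that keeps $y$ omits two entries of $z$. If one of them is
$z_\ell$, the term occurs once with each sign. Otherwise its argument ends in
$z_\ell y$ with $A(z_\ell,y)\ne b$, so $f$ vanishes on it. Only the terms that drop
$y$ remain, and the function equals
\[
n_{\ell-1,b}\cdot\Big(f_\ell-\sum_{q<\ell}f_q\Big)
=n_{\ell-1,b}\cdot(2f_\ell-Df).
\]
The hypothesis gives $n_{\ell-1,b}(x)>0$ for either value of $b$. Restrict to the
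type of $x$ and solve for $f_\ell$.
\end{claimproof}

\begin{claim}[3]
Every type is good, that is, $f_\ell\in\cF_\ell$.
\end{claim}
\begin{claimproof}
Otherwise, choose a bad type $\theta$ whose last block is as long as possible, and
let $x$ have type $\theta$. We first show that every $q$ for which $x^q$ has bad
type is active and lies in the last block of $x$.

Such a $q$ is active, because $f_\ell$ would otherwise vanish on the type of $x^q$.
In particular, $\ell$ is active, as $x^\ell=x$. Suppose that $q$ precedes the last
block. The subtuples $x[\hat q]$ and $x[\hat\ell]$ have the same type, so they have
the same degree sum and induce equally many edges. Hence $x_\ell$ and $x_q$ have
the same degree and equally many neighbors inside $x$, and therefore equally many
outside $x$. They are the last two entries of $x^q$. If their outside neighborhoods
differ, the type of $x^q$ is good by Claim~2. If they coincide, $x^q$ has a longer
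last block than $x$, so its type is good by the choice of $\theta$. Both cases
contradict the choice of $q$.

Now let $g\in\cF_\ell$ be the sum of $\One_{\theta'}f_\ell$ over all good types
$\theta'$. Since $f_\ell(x^q)=f_q(x)$, Claim~1 gives
\[
(Df-Rg)(x)=\sum_{q\,:\,x^q\text{ has bad type}}f_q(x)=m\,f_\ell(x),
\]
where the number $m\ge1$ of summands depends only on $\theta$. By~\eqref{eq:R},
the type $\theta$ is good, a contradiction.
\end{claimproof}

Finally, fix any type $\theta$. If a block of $\theta$ ends at $j<\ell$, then
$n_{j,b}>0$ on $\theta$ for some $b$. By Claim~3 and~\eqref{eq:W},
\[
W_{j,b}\,f_\ell=n_{j,b}\sum_{q>j}f_q\ \in\ \cF_\ell ,
\]
so $\One_\theta\sum_{q>j}f_q\in\cF_\ell$. This also holds for $j=0$, where the sum
is $Df$, and for $j=\ell$. Taking differences, we get
$\One_\theta\sum_{q\in I}f_q\in\cF_\ell$ for every block $I$. By Claim~1, this
function is a positive multiple of $\One_\theta f_p$ for each active $p\in I$. For
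inactive $p$ we have $\One_\theta f_p=0$. Summing over $\theta$ gives
$f_p\in\cF_\ell$.
\qed
\end{proof}

It remains to handle deletions from $(k+1)$-tuples, where there is no room for a
witness.

\paragraph{Proof of Theorem~\ref{thm:recover}.}
For $\ell\le k$, let $\cG_\ell$ consist of the functions that lie in $\cF_\ell$
after every reordering of their variables. Let $\cG_{k+1}$ be spanned by the
functions $a\cdot D_pg$, where $g\in\cG_k$, $p\in[k+1]$, and $a$ is a function of
the atomic type. We show that $\cG$ has the closure properties defining $\cM$. Then
$\cM_1\subseteq\cG_1=\cF_1$, as required.

The family $\cG$ contains the constants and is closed under multiplication by
color functions. It is closed under each $D_p$ by Lemma~\ref{lem:delete} and the
definition of $\cG_{k+1}$, since a reordering of $D_pf$ is some $D_q$ applied to a
reordering of $f$. Clearly $U\cG_{\ell+1}\subseteq\cG_\ell$ for $\ell<k$. So we only
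need $U(a\cdot D_pg)\in\cG_k$.

For $p=k+1$ this function is $(Ua)\cdot g$. Let $p\le k$, and assume by linearity
that $a$ is the indicator of one atomic type. That type is specified by $\atp(x)$,
$\atp(x[\hat p]y)$ and the value $b=A(x_p,y)$. The first condition is a color
function of $x$, and the second can be absorbed into $g$. We are left with
$T_p$, where
\[
T_q(x)=\sum_{y\notin x,\ A(x_p,y)=b}g(x[\hat q]y)\qquad(q\in[k]).
\]
Every reordering of $T_p$ is of the same form as $T_p$, for another choice of $p$
and $g\in\cG_k$. Hence it suffices to show $T_p\in\cF_k$.

By~\eqref{eq:K}, we have $\sum_qT_q\in\cF_k$. For $q\ne p$, the vertex $x_p$ is
still an entry of $x[\hat q]$, so the condition $A(x_p,y)=b$ can be absorbed into
$g$. This gives $g'\in\cG_k$ with
\[
T_q(x)=\sum_{y\notin x}g'(x[\hat q]y)=(D_qUg')(x)-g'(x^q).
\]
The first term lies in $\cF_k$ by Lemma~\ref{lem:delete}, and the second is a
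reordering of $g'$. Thus $T_q\in\cF_k$ for all $q\ne p$, and so $T_p\in\cF_k$.
\qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
The number of walks of a given $h$-color is a sum over shapes. Together with
Theorem~\ref{thm:recover}, this shows that the counts by color agree exactly when
the counts by shape and color agree. Now apply Theorem~\ref{thm:shaped}.
\qed

\section{Conclusion}

For walks of a given shape, the correspondence with $\cP_{k,h}$ amounts to
evaluating a multilinear form on two spanning sets. Forgetting the shape loses no
information, and recovering it takes only one round of WL and the invariance of
walk counts under automorphisms.

The recovery expresses a count of walks of one shape through counts of longer
walks. We leave open how much longer these walks have to be.

\appendix

\section{Depth and Pebble Forest Covers}

Following~\cite{RS23}, a \emph{$(k+1)$-pebble forest cover} of a labeled graph is a
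forest order on its vertices, in which adjacent vertices are comparable, together
with an assignment of pebbles from $[k+1]$. Whenever $v<w\le v'$ and $vv'$ is an
edge, $v$ and $w$ must have different pebbles. The roots must have distinct pebbles
and form a chain that precedes all other vertices. The \emph{depth} of the cover is
the largest size of a chain of non-roots.

\begin{proposition}\label{prop:pebble}
A labeled graph has depth at most $d$ in the sense of Definition~\ref{def:depth} if
and only if it has a $(k+1)$-pebble forest cover of depth at most $d$. In that case
the order of the roots and their distinct pebbles can be prescribed.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Suppose that a cover of depth
at most $d$ is given. A branch $C$ is connected, so it has a least vertex $v$. No
root in $N(C)$ has the pebble of $v$, whence $|N(C)|\le k$. The restriction of the
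cover to $C\cup N(C)$ is a cover of depth at most $d-1$ with roots
$N(C)\cup\{v\}$, and induction applies.

Conversely, order and pebble the roots as prescribed. For each branch $C$, give the
vertex $v$ of Definition~\ref{def:depth} a pebble not used on $N(C)$, place it
after $N(C)$, and extend this to a cover of $L[C\cup N(C)]$ by induction. Placing
all branches after all roots, and making different branches incomparable, gives the
required cover.
\qed
\end{proof}

\end{document}
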